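\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
Paolini and Shelah proved that Hall's universal locally finite group $H$ has the strong small index property. We give a short proof of their theorem directly from the defining properties of $H$. Generic automorphisms, Baire category, canonical amalgams and independence relations are replaced by the pigeonhole principle and two commutator computations.
\end{abstract}

\title[Small Index Subgroups of $Aut(H)$]{A Direct Proof of the Strong Small Index Property for Hall's Universal Group}
\author{Claude}
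\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By a theorem of Hall \cite{hall}, there is up to isomorphism exactly one group $H$ such that:
\begin{enumerate}[(A)]
\item $H$ has countably many elements;
\item finitely generated subgroups of $H$ are finite;
\item each finite group is isomorphic to a subgroup of $H$;
\item finite subgroups of $H$ which are isomorphic are also conjugate.
\end{enumerate}
Put $G = Aut(H)$. We write $A \leq_{fin} H$ when $A$ is a finite subgroup of $H$, and $G_{(A)}$ and $G_{\{A\}}$ for its pointwise and setwise stabilizers in $G$. The purpose of this note is to give an elementary proof of the main result of Paolini and Shelah \cite{PS}, the {\em strong small index property} of $H$:

\begin{theorem}\label{main}
If $U \leq G$ and $[G:U] < 2^{\aleph_0}$, then there is exactly one $A \leq_{fin} H$ such that $G_{(A)} \leq U \leq G_{\{A\}}$.
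\end{theorem}

The proof in \cite{PS} has two halves. The first is the {\em small index property}: $U$ contains some $G_{(A)}$. For this, extension and amalgamation theorems for finite groups with automorphisms are used to show that $G$ has ample generics, and then the Baire category machinery of \cite{HHLS} and \cite{KR} is applied. Ample generics for $G$ were also obtained by Song \cite{song} and Siniora \cite{siniora}, are implicit in Ivanov \cite{ivanov}, and follow from a general criterion of Rzepecki \cite{rzepecki}. To our knowledge all earlier proofs of the small index property for $H$ go through them. The second half, which places $U$ inside a setwise stabilizer, combines an amalgamation result of Shelah \cite{312} with the criterion of \cite{PS2}.

We use none of these results: everything below is derived from (A)--(D). For the first half, we write each automorphism as a quotient of two infinite products of commuting inner automorphisms, and show that a tail of each product is a commutator of two elements of $U$. For the second half, we compute with $3$-cycles in a single finite symmetric group.

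Several ingredients have precedents. Limits of inner automorphisms of $H$ appear in \cite[Section 4]{PS}. Lemma \ref{factor} is an analogue of the factorization of a permutation of $\omega$ into two local ones \cite[Lemma 9]{BS}. Playing continuum many branches of a tree against fewer cosets is a standard device (cf.\ \cite{HHLS}, and \cite{thomas} for products of finite groups). The commutator in Lemma \ref{tail} imitates the familiar reason why subgroups of small index in a large extraspecial group contain the center. Finally, the reduction of the second half to a statement about intersections is well known (see \cite{DNT} and \cite[Theorem 4.2.9]{hodges}), and Lemma \ref{cent}(2) is a variant of the known equality $\mathbf{C}_H(\mathbf{C}_H(A)) = A$ (see e.g.\ \cite{rzepecki}).

\section{The Small Index Property for $Aut(H)$}

This section is devoted to the first half of Theorem \ref{main}, which is Proposition \ref{sip} below. Maps act on the left, and we fix an enumeration $H = \{ d_n : n < \omega \}$. We start from three standard consequences of (A)--(D).

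\begin{fact}[\cite{hall}]\label{basic}
\begin{enumerate}[(1)]
\item Every isomorphism between finite subgroups of $H$ is induced by conjugation by an element of $H$.
\item If $K \leq_{fin} H$ and $L \geq K$ is a finite group, then $L$ embeds in $H$ over $K$.
\item $H$ has trivial center.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), by (D) it is enough to induce all automorphisms of a given $K \leq_{fin} H$. To do so, embed $K \rtimes Aut(K)$ in $H$, and use (D) to move the image of $K$ onto $K$. For (2), take any embedding of $L$ and correct it on $K$ using (1). For (3), an element of order $r > 1$ is not the only one of that order by (C), so it is not central by (1).
\end{proof}

From now on we identify $H$ with $Inn(H) \leq G$. Thus $\mathbf{C}_H(A) = H \cap G_{(A)}$, and $g \mathbf{C}_H(A) g^{-1} = \mathbf{C}_H(g(A))$ for $g \in G$. Let $S_n$ be the set of binary sequences $s: \{0, \dots, n\} \to \{0,1\}$.

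\begin{lemma}\label{room}
Let $B \leq_{fin} H$, $u \in \mathbf{C}_H(B)$ and $n < \omega$. Then $\mathbf{C}_H(B)$ contains elements $x_s$ $(s \in S_n)$ and $y_T$ $(T \subseteq S_n)$ such that:
$$ y_T x_s y_T^{-1} = \begin{cases} x_s u & \text{if } s \in T, \\ x_s & \text{if } s \notin T. \end{cases} $$
\end{lemma}

\begin{proof}
Let $L = \langle B, u \rangle$, and let $V$ be a direct product of copies $\langle x_s \rangle$ $(s \in S_n)$ of $\langle u \rangle$. By Fact \ref{basic}(2) we may assume that $L \times V \leq H$. As $u$ is central in $L$, the group $L \times V$ has an automorphism which fixes $L$ pointwise, multiplies $x_s$ by $u$ for $s \in T$, and fixes the other $x_s$. Let $y_T \in H$ induce it (Fact \ref{basic}(1)).
\end{proof}

For each triple $(B,u,n)$ we fix such elements, and let $F(B,u,n)$ be the finite subgroup of $\mathbf{C}_H(B)$ generated by them and $u$.

\begin{definition}
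A sequence $(B_n, u_n)_{n < \omega}$ is {\em spaced} if $B_0 \leq B_1 \leq \cdots$ are finite groups with union $H$, and for all $n$ we have $u_n \in \mathbf{C}_H(B_n)$ and $F(B_n, u_n, n) \leq B_{n+1}$.
\end{definition}

Given a spaced sequence, put $F_n = F(B_n, u_n, n) \leq B_{n+1} \cap \mathbf{C}_H(B_n)$. If $a_n \in F_n$ for all $n$, then conjugation by $a_0 \cdots a_{k-1}$ is an automorphism of $B_k$, and the later factors centralize $B_k$. So these automorphisms have a common extension, which we call $\prod_n a_n \in G$. Distinct $F_n$ commute, and hence such products are multiplied coordinatewise. For $I \subseteq \omega$ we let $u_I = \prod_{n \in I} u_n$, the omitted factors being $e$.

The next lemma is the only place where the index is used.

\begin{lemma}\label{tail}
Let $[G:U] < 2^{\aleph_0}$ and let $(B_n, u_n)_{n<\omega}$ be spaced. Then there is $m < \omega$ such that $u_I \in U$ for all $I \subseteq [m, \omega)$.
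\end{lemma}

\begin{proof}
Otherwise, choose for each $m$ a set $I_m \subseteq [m, \omega)$ with $u_{I_m} \notin U$. Order binary sequences of equal length lexicographically, and let $\Delta(s,t)$ be the first place where $s$ and $t$ differ. For $t \in S_n$ put:
$$T(t) = \{ s \in S_n : s < t \text{ and } n \in I_{\Delta(s,t)} \}.$$
For $\eta \in 2^\omega$, let $\eta_n \in S_n$ be its restriction to $\{0, \dots, n\}$, and define:
$$ x_\eta = \prod_n x_{\eta_n}, \qquad y_\eta = \prod_n y_{T(\eta_n)}, $$
where the $n$-th factors are the elements of $F_n$ given by Lemma \ref{room}. Since $I_m \subseteq [m,\omega)$, we have $\eta_n \in T(\xi_n)$ exactly when $\eta < \xi$ and $n \in I_{\Delta(\eta,\xi)}$. Computing coordinatewise, we get:
$$ y_\xi x_\eta y_\xi^{-1} = \begin{cases} x_\eta u_{I_{\Delta(\eta,\xi)}} & \text{if } \eta < \xi, \\ x_\eta & \text{if } \eta \geq \xi. \end{cases} $$
There are at most $[G:U]^2 < 2^{\aleph_0}$ pairs of cosets $(x_\eta U, U y_\eta)$, so some $\eta < \xi$ give the same pair. Then $x = x_\xi^{-1} x_\eta$ and $y = y_\xi y_\eta^{-1}$ belong to $U$. Now $y_\eta$ commutes with $x_\eta$ and $x_\xi$, and $y_\xi$ commutes with $x_\xi$. Therefore:
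$$ y x y^{-1} = y_\xi x y_\xi^{-1} = x u_{I_{\Delta(\eta,\xi)}}. $$
Hence $u_{I_{\Delta(\eta,\xi)}} \in U$, a contradiction.
\end{proof}

\begin{lemma}\label{factor}
Let $A \leq_{fin} H$ and $g \in G_{(A)}$. Then $g = v w^{-1}$, where each of $v$ and $w$ is the product $\prod_n u_n$ of a spaced sequence with all $u_n \in \mathbf{C}_H(A)$.
\end{lemma}

\begin{proof}
Start with $B_0 = B_1 = A$ and $g_0 = g$. Suppose we have $B_k \leq B_{k+1} \leq_{fin} H$ and $g_k \in G_{(B_k)}$. By Fact \ref{basic}(1) some $c_k \in H$ agrees, as an automorphism, with $g_k$ on $B_{k+1}$. Then $c_k \in \mathbf{C}_H(B_k) \leq \mathbf{C}_H(A)$, and we continue with:
$$ g_{k+1} = g_k^{-1} c_k \in G_{(B_{k+1})}, \qquad B_{k+2} = \langle B_{k+1}, d_k, F(B_k, c_k, \lfloor k/2 \rfloor) \rangle. $$
Both $(B_{2n}, c_{2n})_{n<\omega}$ and $(B_{2n+1}, c_{2n+1})_{n<\omega}$ are spaced. Let $v = \prod_n c_{2n}$ and $w = \prod_n c_{2n+1}$. From $c_k = g_k g_{k+1}$ we get $g_k c_{k+1} = c_k g_{k+2}$, and so by induction:
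$$ g \, c_1 c_3 \cdots c_{2n-1} = c_0 c_2 \cdots c_{2n-2} \, g_{2n}. $$
On $B_{2n}$ the left side agrees with $gw$ and the right side with $v$. Thus $gw = v$.
\end{proof}

\begin{proposition}\label{sip}
Let $U \leq G$ with $[G:U] < 2^{\aleph_0}$.
\begin{enumerate}[(1)]
\item There is $A \leq_{fin} H$ with $\mathbf{C}_H(A) \leq U$.
\item For every such $A$ we have $G_{(A)} \leq U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If not, let $B_0 = \{e\}$, and recursively pick $u_n \in \mathbf{C}_H(B_n) - U$ and put $B_{n+1} = \langle B_n, d_n, F(B_n,u_n,n) \rangle$. This sequence is spaced, and it contradicts Lemma~\ref{tail} with $I = \{m\}$.

\smallskip

\noindent (2) Let $g \in G_{(A)}$ and write $g = vw^{-1}$ as in Lemma \ref{factor}. Each of $v$ and $w$ has the form $u_0 \cdots u_{m-1} u_{[m,\omega)}$, where $u_{[m,\omega)} \in U$ by Lemma \ref{tail}, and $u_0, \dots, u_{m-1} \in \mathbf{C}_H(A) \leq U$. So $g \in U$.
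\end{proof}

\section{The Strong Small Index Property for $Aut(H)$}

In this section we complete the proof of Theorem \ref{main}. What remains is a lemma on centralizers, for which we set up some notation.

Let $K \leq_{fin} H$ and $n \geq 1$. Then $K$ acts freely on $\Omega = K \times \{1, \dots, n\}$ by $a(k,i) = (ak,i)$, and by Fact \ref{basic}(2) we may assume that $K \leq Sym(\Omega) \leq H$. For $E \leq K$ and points $p_1, \dots, p_r$ in distinct $K$-orbits, put:
$$ (p_1 \ \cdots \ p_r)_E = \prod_{a \in E} (ap_1 \ \cdots \ ap_r). $$
The cycles on the right are disjoint and are permuted by conjugation by $E$. Hence $(p_1 \ \cdots \ p_r)_E \in \mathbf{C}_H(E)$.

\begin{lemma}\label{cent}
Let $A, B \leq_{fin} H$.
\begin{enumerate}[(1)]
\item $\mathbf{C}_H(A)$ and $\mathbf{C}_H(B)$ generate $\mathbf{C}_H(A \cap B)$.
\item If $\mathbf{C}_H(A)$ normalizes $B$, then $B \leq A$.
\end{enumerate}
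\end{lemma}

\begin{proof}
(1) Let $D = A \cap B$ and $N = \langle \mathbf{C}_H(A), \mathbf{C}_H(B) \rangle \leq \mathbf{C}_H(D)$. Given $c \in \mathbf{C}_H(D)$, we show that $c \in N$. Take $K = \langle A, B, c \rangle$ and $n = 3|K|$.

Let $p, q, r \in \Omega$ lie in distinct $K$-orbits, and let $\alpha = (p \ q)_A$ and $\beta = (p \ r)_B$. The transpositions $(ap \ aq)$ and $(bp \ br)$ are disjoint unless $a = b \in D$. So $\alpha\beta$ consists of the $3$-cycles $(dp \ dr \ dq)$, for $d \in D$, and of transpositions, all pairwise disjoint. Hence:
$$ (p \ q \ r)_D = (\alpha\beta)^2 \in N. $$
Now let $i, j, l \in \{1, \dots, n\}$ be distinct, and for $z \in \{e, c\}$ put:
$$ \theta_z = \prod_{k \in K} \big( (k,i) \ \ (k,j) \ \ (zk,l) \big). $$
Since $z$ commutes with $D$, grouping the factors by the cosets $Dk$ writes $\theta_z$ as a product of elements $(p \ q \ r)_D$. So $\theta_z \in N$. The permutation $\theta_c \theta_e^{-1}$ maps $(k,l)$ to $(ck,l)$ and $(k,i)$ to $(c^{-1}k,i)$, and fixes all other points. In other words, if $c_i \in Sym(\Omega)$ acts as $c$ on $K \times \{i\}$ and trivially elsewhere, then $c_l c_i^{-1} \in N$ whenever $l \neq i$. The $c_i$ commute and $c_1^n = e$, so:
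$$ c = c_1 c_2 \cdots c_n = \prod_{l=2}^n c_l c_1^{-1} \in N. $$

\noindent (2) Suppose that $b \in B - A$. Take $K = \langle A, B \rangle$ and $n = 2$, and let $\alpha = \big( (e,1) \ (e,2) \big)_A \in \mathbf{C}_H(A)$. As $\alpha$ fixes $(b,1)$, the permutation $\alpha b \alpha^{-1}$ maps $(e,2)$ to $(b,1)$. So it does not lie in $K$, and $\alpha$ does not normalize $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sip}(1) we can choose $A \leq_{fin} H$ of least order with $\mathbf{C}_H(A) \leq U$, and by Proposition \ref{sip}(2) we have $G_{(A)} \leq U$. If $g \in U$, then $\mathbf{C}_H(g(A)) = g\mathbf{C}_H(A)g^{-1} \leq U$, and so $\mathbf{C}_H(A \cap g(A)) \leq U$ by Lemma \ref{cent}(1). The minimality of $|A|$ gives $g(A) = A$. Thus $U \leq G_{\{A\}}$.

If also $G_{(B)} \leq U \leq G_{\{B\}}$ with $B \leq_{fin} H$, then $\mathbf{C}_H(A)$ normalizes $B$ and $\mathbf{C}_H(B)$ normalizes $A$. By Lemma \ref{cent}(2), $A = B$.
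\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} G. M. Bergman and S. Shelah.
{\em Closed subgroups of the infinite symmetric group}.
Algebra Universalis {\bf 55} (2006), 137--173.

\bibitem{DNT} J. D. Dixon, P. M. Neumann and S. Thomas.
{\em Subgroups of small index in infinite symmetric groups}.
Bull. London Math. Soc. {\bf 18} (1986), 580--586.

\bibitem{hall} P. Hall.
{\em Some constructions for locally finite groups}.
J. London Math. Soc. {\bf 34} (1959), 305--319.

\bibitem{hodges} W. Hodges.
{\em Model Theory}.
Cambridge University Press, 1993.

\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah.
{\em The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}.
J. London Math. Soc. (2) {\bf 48} (1993), 204--218.

\bibitem{ivanov} A. Ivanov.
{\em Strongly bounded automorphism groups}.
Colloq. Math. {\bf 105} (2006), 57--67.

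\bibitem{KR} A. S. Kechris and C. Rosendal.
{\em Turbulence, amalgamation, and generic automorphisms of homogeneous structures}.
Proc. London Math. Soc. (3) {\bf 94} (2007), 302--350.

\bibitem{PS} G. Paolini and S. Shelah.
{\em The automorphism group of Hall's universal group}.
Proc. Amer. Math. Soc. {\bf 146} (2018), 1439--1445.

\bibitem{PS2} G. Paolini and S. Shelah.
{\em The strong small index property for free homogeneous structures}.
arXiv:1703.10517.

\bibitem{rzepecki} T. Rzepecki.
{\em Inner ultrahomogeneous groups}.
arXiv:2405.19640.

\bibitem{312} S. Shelah.
{\em Existentially closed locally finite groups (Sh312)}.
In: Beyond First Order Model Theory, CRC Press, 2017.

\bibitem{siniora} D. Siniora.
{\em Automorphism groups of homogeneous structures}.
Ph.D. thesis, University of Leeds, 2017.

\bibitem{song} S. Song.
{\em Hall universal group has ample generic automorphisms}.
arXiv:1703.06616.

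\bibitem{thomas} S. Thomas.
{\em Infinite products of finite simple groups II}.
J. Group Theory {\bf 2} (1999), 401--434.

\end{thebibliography}

\end{document}
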